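# CHARACTERIZING CURVES BY THE FIRST-ORDER MOTION OF THEIR THETA-HYPERPLANES

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X\subset\mathbb P^{g-1}$ be a nonsingular complex canonical curve of genus $g\ge4$. Its canonical bundle has $N=2^{g-1}(2^g-1)$ odd square roots $L$, and for general $X$ each of them has $h^0(L)=1$. The divisor $D\in|L|$ then determines a hyperplane cutting $2D$ on $X$, called a *theta-hyperplane*. We write $\theta(X)$ for the unordered set of these $N$ hyperplanes. This paper gives a short proof of the following result of Caporaso and Sernesi [CS2] (Theorem 5.1.1 below).

**Main Theorem.** *For $g\ge4$, two general canonical curves $X,X'\subset\mathbb P^{g-1}$ with $\theta(X)=\theta(X')$ coincide. It is enough that $X$ be general and that $X'$ be a nonsingular canonical curve whose odd theta-characteristics all have $h^0=1$.*

The proof in [CS2] degenerates $X$ to a union of two rational normal curves. It controls the limit of $X'$ by means of the moduli of spin curves, the combinatorics of stable curves and Geometric Invariant Theory, and it concludes with a study of normal bundles.

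We know of no other earlier proof valid in every genus. Reconstruction formulas have been found in genus $4$ and $5$ by Lehavi ([L2], [L3]), and in genus $6$ and $7$ by Çelik and Lehavi [CL]. They use the labelling of the hyperplanes by characteristics, and from genus $5$ on they rest on certified numerical computations. Grushevsky and Salvati Manni [GS] recover a general abelian variety, and a general Jacobian, from the gradients of the odd theta functions. As they point out, this does not give the Main Theorem, because a hyperplane determines its gradient only up to a scalar.

Our proof involves no degeneration and uses none of these results. By generic smoothness, if $X$ is general and $\theta(X')=\theta(X)$, every first-order motion of the hyperplanes induced by deforming $X'$ is also induced by deforming $X$. It is therefore enough to recognize the points of the curve from the hyperplanes together with their first-order motions.

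One equation does this. Let $l_m=0$ be the theta-hyperplanes, let $[a]$ be a point of the curve, and let $[b]$ be another point on its tangent line. In Section 3 we show that, with suitable normalizations, the motion $\dot l_m$ induced by the Schiffer variation at $[a]$ satisfies

$$l_m(b)^3=l_m(a)\,\bigl[\,l_m(a)\dot l_m(b)-l_m(b)\dot l_m(a)+Q(l_m)\,\bigr]\qquad\text{for all } m,\tag{$*$}$$

where $Q$ is a quadratic form independent of $m$. This condition does not depend on the order or the scaling of the $l_m$.

In Section 4 we show that, for a very general curve, $(*)$ has no solution with $[a]$ off the curve. Riemann's quartic relation turns $(*)$ into a differential equation for the theta function. Its poles would produce a nonzero constant function which is odd, on an irreducible symmetric subvariety of the theta divisor. The Main Theorem follows in Section 5.

Several ideas are borrowed. Deducing generic injectivity from first-order data is the method of variational Torelli theorems ([D], [CDT]); see [V] for a use of Schiffer variations in that setting. Formula (2) below is the classical expression for the Bergman projective connection ([F], p. 19). Differentiated theta identities are applied to the odd gradients in [GS]. The last step adapts an argument from the Schottky problem, where the KP equation forces the intersection of the theta divisor with a derivative of it to be non-integral ([BD]; see also [ACP]). What appears to be new is the characterization of the curve by $(*)$.

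The case $g=3$ is treated in [CS1], [L1] and [DF]. Our argument covers the general quartic too, as we remark at the end.

**1.1. Notations and Conventions.** The ground field is $\mathbb C$. Points of $\mathbb P^{g-1}$ are written $[a]$, with $a=(a_1,\dots,a_g)\in\mathbb C^g$, and $e_1,\dots,e_g$ is the standard basis. Subscripts on the functions $\vartheta$ and $F$ denote derivatives along constant vectors, with $i$ standing for $e_i$. For example, $F_{abi}=\partial_a\partial_b\partial_{e_i}F$. *Very general* means outside a countable union of proper closed subvarieties.

## 2. The infinitesimal framework

**2.1. Moving configurations of hyperplanes.** Let $V$ be the open subset of the Hilbert scheme parametrizing nonsingular canonical curves in $\mathbb P^{g-1}$ whose odd theta-characteristics all have $h^0=1$. It is nonsingular and irreducible, and we have a morphism

$$\theta:V\longrightarrow P:=\mathrm{Sym}^N(\mathbb P^{g-1})^*.$$

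The hyperplanes of $\theta(X)$ are distinct, since they cut distinct divisors on $X$.

Let $\Omega\in P$ consist of $N$ distinct hyperplanes $l_m=0$. A tangent vector to $P$ at $\Omega$ is a collection of first-order motions $l_m+\epsilon\dot l_m$, where the linear form $\dot l_m$ is defined modulo $l_m$. For $X\in V$ we let $T(X)\subset T_{\theta(X)}P$ be the image of the differential of $\theta$ at $X$.

**Definition.** For a linear subspace $T\subset T_\Omega P$, let $Z(\Omega,T)\subset\mathbb P^{g-1}$ be the set of points $[a]$ such that $(*)$ holds for some vector $b\notin\mathbb Ca$, some $(\dot l_m)\in T$ and some quadratic form $Q$ on $(\mathbb C^g)^*$.

Equation $(*)$ is homogeneous of degree $3$ in $(l_m,\dot l_m)$, and it is unchanged when a multiple of $l_m$ is added to $\dot l_m$. Rescaling $a$ is compensated by rescaling $(\dot l_m)$ and $Q$. Thus $Z(\Omega,T)$ depends only on the unordered set $\Omega$ and on $T$, and it may be computed in any linear coordinates. Clearly $T'\subset T$ implies $Z(\Omega,T')\subset Z(\Omega,T)$.

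**2.2. Classical facts.** Let $X\in V$ and choose a symplectic basis of $H_1(X,\mathbb Z)$. Let $\omega_1,\dots,\omega_g$ be the normalized differentials and $\tau$ the period matrix. We use coordinates in which $X$ is embedded by $(\omega_1:\dots:\omega_g)$.

Let $\vartheta$ be Riemann's theta function, which is even, and let $\Theta$ be its divisor in the Jacobian $J=\mathbb C^g/(\mathbb Z^g+\tau\mathbb Z^g)$. Let $\vartheta[m]$ be the theta function with half-integer characteristic $m$. For odd $m$ write

$$\vartheta[m](z)=l_m(z)+\tfrac16\,c_m(z,z,z)+O(|z|^5),$$

with $l_m$ linear and $c_m$ symmetric and trilinear. We shall use the following standard results.

**(A)** *Riemann's theorems* ([ACGH], Chapters I and VI). There is a theta-characteristic $\kappa$ such that $\Theta$ is the set of classes $D-\kappa$, with $D$ effective of degree $g-1$. One has $d\vartheta\neq0$ at $D-\kappa$ if and only if $D$ spans a hyperplane, and $d\vartheta$ is then an equation of that hyperplane. In particular, $\Theta$ is irreducible, its Gauss map $u\mapsto[d\vartheta(u)]$ is dominant, and the theta-hyperplanes are $l_m=0$, for $m$ odd.

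**(B)** *The heat equation* (immediate from the theta series). If $\tau$ moves with velocity $\dot\tau=4\pi\sqrt{-1}\,\xi$, then $\vartheta[m]$ moves with velocity $\sum_{i,j}\xi_{ij}\partial_i\partial_j\vartheta[m]$.

**(C)** *The differential of the period map* ([ACG], XI.8). The velocities $\dot\tau$ of one-parameter deformations of $X$ form the annihilator of the space of quadrics containing $X$. In particular, they include all multiples of the matrix $(a_ia_j)$, for $[a]\in X$. These correspond to the *Schiffer variations* at $[a]$.

**(D)** *The prime form* ([F], Chapter II; [Mu2], IIIb.1). In a local coordinate $t$ on $X$, write $(\omega_1,\dots,\omega_g)=a(t)\,dt$. There is a holomorphic function $E(s,t)$, the same for all odd $m$, such that

$$\vartheta[m]\Bigl(\int_s^t a\Bigr)^2=E(s,t)^2\,l_m(a(s))\,l_m(a(t)).$$

**(E)** *Riemann's quartic relation* ([Mu1], II.6). Summing over all $2^{2g}$ characteristics,

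$$\begin{aligned}&2^{-g}\sum_m\vartheta[m](2u)\,\vartheta[m](2x)\,\vartheta[m](2y)\,\vartheta[m](2z)\\&\qquad=\vartheta(u+z+x+y)\,\vartheta(u+z-x-y)\,\vartheta(u-z+x-y)\,\vartheta(u-z-x+y).\end{aligned}$$

**(F)** *Uniform position* ([ACGH], III.1). For an irreducible, nondegenerate, possibly singular curve in $\mathbb P^r$, $r\ge2$, the monodromy group of the general hyperplane section is the full symmetric group.

**(G)** The Jacobian of a very general curve is *simple*, that is, it has no nonzero proper abelian subvariety ([K]).

**2.3. The differential of $\theta$.** We keep the notation of 2.2.

**Lemma 2.3.1.** *Let $X\in V$.*

*a) Every element of $T(X)$ has the form*

$$\dot l_m(x)=\sum_{i,j}\xi_{ij}\,c_m(x,e_i,e_j)+l_m(Mx),\tag{1}$$

*where the matrices $\xi$ and $M$ do not depend on $m$, and $\xi$ is symmetric.*

*b) If $[a]\in X$, the motion $\dot l_m(x)=c_m(x,a,a)$ belongs to $T(X)$.*

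*Proof.* Let $X_s$ be a holomorphic arc in $V$ with $X_0=X$, and transport the homology basis along it. A holomorphic family of matrices $M(s)$, with $M(0)$ the identity, carries $X_s$ to its model embedded by normalized differentials. By (A), the theta-hyperplanes of $X_s$ have equations $l_m^{\tau(s)}\circ M(s)$, where $l_m^{\tau(s)}$ is computed with the period matrix of $X_s$. Differentiating at $s=0$ and using (B) gives a).

For b), use (C) to choose a deformation with $\dot\tau=4\pi\sqrt{-1}\,(a_ia_j)$, and embed its fibers by their normalized differentials. $\square$

## 3. Schiffer variations

**3.1.** We obtain $(*)$ by expanding the prime form along the diagonal.

**Proposition 3.1.1.** *For every $X\in V$ we have $X\subset Z(\theta(X),T(X))$.*

*Proof.* Let $a=a(t)$ be as in (D), with primes denoting derivatives in $t$. For odd $m$ put

$$f(t)=l_m(a),\qquad k(t)=c_m(a,a,a).$$

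Since $X$ is nondegenerate, $f$ is not identically zero. From $\int_{t-h}^{t+h}a=2ha+\frac13h^3a''+O(h^5)$ we get

$$\vartheta[m]\Bigl(\int_{t-h}^{t+h}a\Bigr)^2=4h^2\Bigl(f^2+\tfrac13f\,(f''+4k)\,h^2+O(h^4)\Bigr).$$

Also $f(t-h)f(t+h)=f^2+(ff''-f'^2)h^2+O(h^4)$. Hence, wherever $f\ne0$, (D) gives

$$E(t-h,t+h)^2=4h^2\Bigl(1+\tfrac43S\,h^2+O(h^4)\Bigr),\qquad S=\frac{4fk-2ff''+3f'^2}{4f^2}.$$

The left side shows that $S$ is a holomorphic function of $t$ which does not depend on $m$. Solving for $k$ and differentiating,

$$k=Sf+\frac12f''-\frac34\frac{f'^2}{f},\tag{2}$$

$$k'=S'f+Sf'+\frac12f'''-\frac32\frac{f'f''}{f}+\frac34\frac{f'^3}{f^2}.$$

These two equations give

$$f'^3=f\,\bigl[\tfrac13fk'-f'k+Q\bigr],\qquad Q=f'f''-\tfrac16ff'''+\tfrac23Sff'-\tfrac13S'f^2.\tag{3}$$

By continuity, (3) also holds where $f=0$.

Now fix $t$. Since $f^{(r)}=l_m(a^{(r)})$, the expression $Q$ is a quadratic form in $l_m$ whose coefficients do not depend on $m$. Put $b=a'$. Then $b\notin\mathbb Ca$, because the canonical map is an immersion. The motion of Lemma 2.3.1 b) satisfies $\dot l_m(a)=k$ and $\dot l_m(b)=\frac13k'$, so (3) is $(*)$. $\square$

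## 4. The picture on the theta divisor

The goal of this section is the opposite inclusion (Theorem 4.3.1).

**4.1. A differential equation.** Put $F=\log\vartheta$. Its derivatives are meromorphic functions on $\mathbb C^g$.

**Lemma 4.1.1.** *Let $X\in V$ and $[a]\in Z(\theta(X),T(X))$. There are a vector $b\notin\mathbb Ca$ and constant symmetric matrices $\xi$, $q$ such that*

$$F_{bbb}=2\sum_{i,j}\xi_{ij}\bigl(F_{aai}F_{bj}-F_{abi}F_{aj}\bigr)+\sum_{i,j}q_{ij}F_{aij}.\tag{4}$$

*Proof.* Write the motion occurring in $(*)$ in the form (1). The contribution of $M$ to the bracket in $(*)$ is a quadratic form in $l_m$, which we absorb into $Q$. So we may assume $M=0$. Write $Q(l)=\sum q_{ij}l(e_i)l(e_j)$.

Fix $u$ with $\vartheta(u)\ne0$, and put $w_m=2^{1-g}\,\vartheta[m](2u)/\vartheta(u)^4$. For small $z$, take the terms of (E) which are bilinear in $x$ and $y$. Even characteristics do not contribute, and expanding the logarithm of the right side we find

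$$\sum_{m\ \mathrm{odd}}w_m\,l_m(x)\,l_m(y)\,\vartheta[m](2z)=\frac{\vartheta(u+z)^2\,\vartheta(u-z)^2}{\vartheta(u)^4}\,\bigl(F_{xy}(u+z)-F_{xy}(u-z)\bigr).$$

On the left, $\vartheta[m](2z)=2l_m(z)+\frac43c_m(z,z,z)+\cdots$. The right side is

$$\bigl(1+2F_{zz}+\cdots\bigr)\bigl(2F_{xyz}+\tfrac13F_{xyzzz}+\cdots\bigr),$$

with all derivatives taken at $u$. The terms of degree $1$ and $3$ in $z$ give

$$\sum w_m\,l_m(x)l_m(y)l_m(z)=F_{xyz},\tag{5}$$

$$\sum w_m\,l_m(x)l_m(y)\,c_m(z,z,z)=\tfrac14F_{xyzzz}+3F_{xyz}F_{zz}.$$

Polarizing the last identity in $z$,

$$\sum w_m\,l_m(x)l_m(y)\,c_m(z,e_i,e_j)=\tfrac14F_{xyzij}+F_{xyz}F_{ij}+F_{xyi}F_{zj}+F_{xyj}F_{zi}.$$

Subtract the case $(x,y,z)=(a,b,a)$ from the case $(a,a,b)$. The first two terms on the right cancel. Multiplying by $\xi_{ij}$ and summing, we get

$$\sum w_m\,l_m(a)\bigl[l_m(a)\dot l_m(b)-l_m(b)\dot l_m(a)\bigr]=2\sum_{i,j}\xi_{ij}\bigl(F_{aai}F_{bj}-F_{abi}F_{aj}\bigr).\tag{6}$$

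Now multiply $(*)$ by $w_m$ and sum over $m$. By (5) and (6) the result is (4). $\square$

**4.2. Hyperplanes through a point off the curve.** We call $X\in V$ *good* if $J$ is simple and, in case $g=4$, the quadric containing $X$ is nonsingular. A general canonical curve of genus $4$ lies on a nonsingular quadric, so by (G) a very general $X\in V$ is good.

We say that a function on $\mathbb C^g$ vanishes on a subset of $J$ if it vanishes on the preimage of that subset. Translation by a period multiplies $\vartheta$ by a nowhere zero function. By Leibniz's rule, on the locus $\vartheta=\vartheta_a=0$ it multiplies $\vartheta_{aa}$ and every first derivative $\vartheta_x$ by that same function. On this locus they are therefore sections of one line bundle.

**Lemma 4.2.1.** *Let $X$ be good, let $[a]\notin X$, and let $\Lambda\subset(\mathbb P^{g-1})^*$ be the set of hyperplanes through $[a]$. There is an irreducible subvariety $Y\subset\Theta$, with $Y=-Y$, such that:*

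*a) The Gauss map is defined at the general point of $Y$ and maps $Y$ dominantly to $\Lambda$. In particular, $\vartheta_x$ vanishes on $Y$ if and only if $x\in\mathbb Ca$.*

*b) $\vartheta_{aa}$ does not vanish identically on $Y$.*

*Proof.* The projection from $[a]$ maps $X$ with some degree $d$ onto a nondegenerate curve $C\subset\mathbb P^{g-2}$, and

$$2g-2=d\cdot\deg C\ge d\,(g-2).$$

Suppose $d>1$. Then $C$ is rational, because $J$ is simple. So $d\ge3$, because $X$ is not hyperelliptic. The inequality then forces $g=4$ and $\deg C=2$, so that $X$ lies on a quadric cone. This is excluded, hence $d=1$.

Let $\Lambda_0\subset\Lambda$ be the dense open set of hyperplanes transverse to $X$, and put

$$I=\{(H,D):\ H\in\Lambda_0,\quad 0\le D\le H\cdot X,\quad \deg D=g-1\}.$$

This is an unramified covering of $\Lambda_0$. It is connected, by (F) applied to $C$, and hence irreducible. Let $Y$ be the closure of its image under $(H,D)\mapsto D-\kappa$. Replacing $D$ by $H\cdot X-D$ changes the sign of $D-\kappa$, so $Y=-Y$.

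The points of $H\cdot X$ span $H$. Hence $D$ spans $H$ for some $(H,D)\in I$, and therefore for the general one. Now (A) gives a).

For b), fix such a pair $(H,D)$ and put $u=D-\kappa$. By transversality, $D$ moves holomorphically as $H$ moves in $(\mathbb P^{g-1})^*$. This gives a local section of the Gauss map through $u$, so the Gauss map is a local isomorphism at $u$. Consequently $d\vartheta$ and $d\vartheta_a$ are independent at $u$, and near $u$ the equations $\vartheta=\vartheta_a=0$ define a submanifold $Y_0\subset Y$. It has dimension $g-2$, so it is Zariski dense in $Y$.

The two differentials take the values $\vartheta_a$ and $\vartheta_{aa}$ on the vector $a$. If $\vartheta_{aa}$ vanished on $Y$, the constant vector field $a$ would thus be tangent to $Y_0$. Small translations along $\mathbb Ca$ would carry an open piece of $Y_0$ into $Y$, and so would preserve $Y$. The stabilizer of $Y$ would then be an algebraic subgroup of positive dimension, hence all of $J$. This is impossible, since $Y\subset\Theta$. $\square$

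**4.3. The poles of the equation.**

**Theorem 4.3.1.** *If $X$ is good, then $Z(\theta(X),T(X))=X$.*

*Proof.* One inclusion is Proposition 3.1.1. For the other, suppose that $[a]\in Z(\theta(X),T(X))$ and $[a]\notin X$. Take $b,\xi,q$ as in Lemma 4.1.1 and $Y$ as in Lemma 4.2.1. Then $\vartheta_a=0$ on $Y$, while $\vartheta_{aa}\vartheta_b\neq0$ on a dense open subset of $Y$. We examine (4) by means of the formulas

$$\begin{aligned}\vartheta^2F_{xy}&=-\vartheta_x\vartheta_y+\vartheta\,\vartheta_{xy},\\ \vartheta^3F_{xyz}&=2\vartheta_x\vartheta_y\vartheta_z-\vartheta\,(\vartheta_{xy}\vartheta_z+\vartheta_{xz}\vartheta_y+\vartheta_{yz}\vartheta_x)+\vartheta^2\,\vartheta_{xyz}.\end{aligned}\tag{7}$$

*Step 1: $\xi_{ij}=\lambda a_ia_j$ for some $\lambda\in\mathbb C$.* Modulo $\vartheta^2$ we have

$$\begin{aligned}\vartheta^5F_{aai}F_{bj}&\equiv-2\vartheta_a^2\vartheta_b\vartheta_i\vartheta_j+\vartheta\,\bigl[2\vartheta_a^2\vartheta_i\vartheta_{bj}+(\vartheta_{aa}\vartheta_i+2\vartheta_a\vartheta_{ai})\,\vartheta_b\vartheta_j\bigr],\\ \vartheta^5F_{abi}F_{aj}&\equiv-2\vartheta_a^2\vartheta_b\vartheta_i\vartheta_j+\vartheta\,\bigl[2\vartheta_a\vartheta_b\vartheta_i\vartheta_{aj}+(\vartheta_{ab}\vartheta_i+\vartheta_b\vartheta_{ai}+\vartheta_a\vartheta_{bi})\,\vartheta_a\vartheta_j\bigr],\end{aligned}$$

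while $\vartheta^5F_{bbb}\equiv\vartheta^5F_{aij}\equiv0$. Substituting in (4) and using the symmetry of $\xi$, we get

$$\sum_{i,j}\xi_{ij}\,B(e_i)\,\vartheta_j=0\quad\text{on }\Theta,\tag{8}$$

where

$$B(x)=\vartheta_a^2\vartheta_{bx}-\vartheta_a\vartheta_b\vartheta_{ax}-\vartheta_a\vartheta_{ab}\vartheta_x+\vartheta_{aa}\vartheta_b\vartheta_x.$$

Note that $B(x)$ is linear in $x$, that $B(a)=0$, and that $B(x)=\vartheta_{aa}\vartheta_b\vartheta_x$ on $Y$.

Restricting (8) to $Y$ gives $\sum\xi_{ij}\vartheta_i\vartheta_j=0$ on $Y$. By Lemma 4.2.1 a), the quadratic form $\xi$ on $(\mathbb C^g)^*$ vanishes on the hyperplane $\Lambda$. Hence $\xi_{ij}=a_ip_j+a_jp_i$ for some $p\in\mathbb C^g$.

Since $B(a)=0$, equation (8) now reads $\vartheta_aB(p)=0$ on $\Theta$. By (A), $\vartheta_a\neq0$ on a dense subset of $\Theta$, so $B(p)=0$ on $\Theta$. Restricting to $Y$ once more gives $\vartheta_p=0$ on $Y$. Hence $p\in\mathbb Ca$, as required.

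*Step 2: $\vartheta_b^2=\lambda\vartheta_{aa}^2$ on $Y$.* Equation (4) has become

$$F_{bbb}=2\lambda\,(F_{aaa}F_{ab}-F_{aab}F_{aa})+\sum q_{ij}F_{aij}.\tag{9}$$

Let $u$ be a point of $Y$ where $\vartheta_{aa}\vartheta_b\ne0$. There $d\vartheta$ is nonzero and kills $a$, while $d\vartheta_a$ does not kill $a$. The two differentials are thus independent, so $u$ is a limit of points where $\vartheta_a=0$ and $\vartheta\neq0$. At such points (7) gives

$$F_{aa}=\frac{\vartheta_{aa}}{\vartheta},\quad F_{ab}=\frac{\vartheta_{ab}}{\vartheta},\quad F_{aaa}=\frac{\vartheta_{aaa}}{\vartheta},\quad F_{aab}=\frac{\vartheta_{aab}}{\vartheta}-\frac{\vartheta_{aa}\vartheta_b}{\vartheta^2},\quad F_{aij}=O(\vartheta^{-2}).$$

Multiply (9) by $\vartheta^3$ and pass to the limit. We obtain $2\vartheta_b^3=2\lambda\vartheta_{aa}^2\vartheta_b$ at $u$, which proves the claim.

*Step 3: parity.* The quotient $\rho=\vartheta_b/\vartheta_{aa}$ is a nonzero rational function on $Y$. By Step 2 its square is constant, so $\rho$ is constant because $Y$ is irreducible. But $Y=-Y$ and $\vartheta$ is even, so $\rho(-u)=-\rho(u)$. This is a contradiction. $\square$

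*Remark.* For $[a]\in X$, Section 3 gives $b=a'$ and $\lambda=1$, and the equation of Step 2 can be checked directly. If $D$ contains the point $[a(t)]$ and $u=D-\kappa$, then $\vartheta(u+\int_t^sa)=0$ for all $s$ near $t$. Differentiating twice gives $\vartheta_a=0$ and $\vartheta_b=-\vartheta_{aa}$ at $u$, hence $\vartheta_b=\vartheta_{aa}$ at $-u$. No contradiction arises, because the two signs occur on different components of the locus $\vartheta=\vartheta_a=0$.

## 5. Recovering canonical curves from their theta-hyperplanes

**5.1.** We can now prove the Main Theorem, in the following precise form.

**Theorem 5.1.1.** *Let $g\ge4$. There is a dense open subset $U\subset V$ such that, if $X\in U$, $X'\in V$ and $\theta(X)=\theta(X')$, then $X=X'$.*

*Proof.* Let $W\subset P$ be the closure of $\theta(V)$, with its reduced structure. By generic smoothness there is a dense open subset $V_1\subset V$ such that $T(X)=T_{\theta(X)}W$ for all $X\in V_1$.

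Let $X\in V_1$ be good, and let $X'\in V$ satisfy $\theta(X')=\theta(X)=\Omega$. Since $\theta$ maps $V$ into $W$, we have $T(X')\subset T_\Omega W=T(X)$. Proposition 3.1.1 for $X'$ and Theorem 4.3.1 for $X$ give

$$X'\subset Z(\Omega,T(X'))\subset Z(\Omega,T(X))=X.$$

Hence $X'=X$.

Finally, let $\Sigma$ be the set of $X\in V$ for which some $X'\neq X$ in $V$ has $\theta(X')=\theta(X)$. It is constructible, being the projection of the complement of the diagonal in $V\times_PV$. We have just shown that a very general point of $V$ is not in $\Sigma$. So $\Sigma$ contains no nonempty open set and is therefore not dense. Take $U=V\setminus\overline\Sigma$. $\square$

*Remark.* The assumption $g\ge4$ was used only to show that $I$ is connected in Lemma 4.2.1. If $g=3$, the projection from $[a]$ is a covering $X\to\mathbb P^1$ of degree $4$. It does not factor through a double covering, since $J$ is simple and $X$ is not hyperelliptic. Its monodromy group is thus primitive, so it is $A_4$ or $S_4$, and it is transitive on pairs. Hence $I$ is again connected, and the theorem holds for $g=3$ as well.
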